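\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\du}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\tr}{^{\dagger}}
\newcommand{\sub}{\subseteq}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{A Short Proof of the Goldblatt-Thomason Theorems\\ for Polarities}
\author{Claude}
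\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldblatt characterised the equationally definable classes of polarity-based structures, both among the classes closed under canonical extensions and among those closed under ultrapowers. This article derives the two characterisations from one short argument. A homomorphism from a lattice with operators into a stable set lattice transposes to a map into the canonical structure of its domain, and the transpose is a bounded morphism exactly when the homomorphism is saturated. The argument applies without change to quasioperators.
\end{abstract}

\section{Introduction and overview}

\hfill
\begin{minipage}{.5\textwidth}\small
\dots\ it is an error to believe that rigor in the proof is the enemy of simplicity.

\hfill David Hilbert
\end{minipage}

\bigskip

This article gives a short proof of the two definability theorems of Goldblatt \cite[Theorems 37 and 38]{gold19} for the relational models of non-distributive logics. We begin with their modal ancestor.

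Goldblatt and Thomason \cite{gt75} showed that an elementary class of Kripke frames is modally definable precisely when it reflects ultrafilter extensions and is closed under disjoint unions, inner subframes and bounded morphic images. Their proof presents the algebra of a frame as a homomorphic image of a subalgebra of a product, and then dualises that presentation.

Without distributivity, frames give way to \emph{polarities} $P=(X,Y,R)$ carrying additional relations. Each has a lattice with operators $P^+$, and each lattice with operators $\LL$ has a canonical structure $\LL_+$ made of its filters and ideals. Goldblatt introduced bounded morphisms for these structures and proved one analogue of the modal theorem for classes closed under canonical extensions $P\mapsto(P^+)_+$, and another for classes closed under ultrapowers. In the second, surjective morphisms have to be replaced by \emph{maximal covering} ones. The concluding appeal to Birkhoff's theorem is brief, and we retain it. Nearly all the work in \cite{gold19} goes into the duality theory that precedes it, and this is what we replace.

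The replacement rests on reading a relation between lattice elements and points in two ways. A map $h$ from $\LL$ to sets of points of $P$ has the \emph{transpose}
$$
h\tr(z)=\{a\in\LL:z\in h(a)\}.
$$
Lemma \ref{criterion} gives two first-order conditions that say when $h$ is a homomorphism into $P^+$. Theorem \ref{transpose} shows that the transpose of a homomorphism is a bounded morphism $P\to\LL_+$ exactly when $h$ is \emph{saturated}. These two results shorten the proof in three ways.
\begin{enumerate}[(i)]
\item
The dual of a homomorphism and the map out of a saturated extension are constructed separately in \cite[Theorems 25 and 29]{gold19}, each with a check of isotonicity and seven further conditions. Both maps are transposes, and each now needs one check.
\item
Since $\LL$ need not be all of $P^+$, an ultrapower can be mapped straight to the canonical structure that Birkhoff's theorem calls for. The ultrapower theorem no longer has to be reduced to the other one by way of double duals and a further saturation argument \cite[Corollary 33, Lemma 35]{gold19}.
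\item
No theory of composites or images of bounded morphisms is required \cite[Lemma 14, Section 5]{gold19}. Nor are density, compactness, or the upper and lower extensions of operations, from the theory of canonical extensions in \cite{gh01}.
\end{enumerate}
No result of \cite{gold19} is assumed. Apart from elementary facts about Galois connections, we use Zorn's lemma, Birkhoff's variety theorem, \L o\'s's theorem and the existence of $\omega$-saturated ultrapowers. All of these are used in the original proof as well.

Several of our devices come from earlier work. Hartonas and Dunn \cite{hd97} obtained the filter-ideal polarity by treating the identity map as a Galois connection between a lattice and its dual. That idea lets us handle $R$ together with the other relations. Sorted notation for operators is used by Conradie, Palmigiano and Tzimoulis \cite{cpt18} and by Hartonas \cite{hart21}. Maps whose preimages preserve concepts were studied by Ern\'e \cite{erne05}. Our saturation condition is a form of the modal saturation of Fine \cite{fine75}, which Ding, Manoorkar, Panettiere and Wang \cite{dmpw24} have adapted to polarities in studying bisimulations. That both ultrafilter extensions and suitable ultrapowers are modally saturated is familiar in the Boolean case \cite[Sections 2.5 and 2.6]{brv01}. Non-distributive Goldblatt-Thomason theorems in other settings are due to Suzuki \cite{suz14}, the authors of \cite{cpt18}, and Massas \cite{mas24}. We know of no earlier proof of the two theorems treated here other than the original one.

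Sections \ref{secpol}--\ref{seccan} set out the structures and their algebras. Sections \ref{secsat} and \ref{secmax} construct the morphisms, and Theorem \ref{GT} contains both definability results. The last section notes two extensions that need no further proof.

\section{Polarities and stable set lattices}\label{secpol}

Lattices are bounded, and homomorphisms preserve the bounds. A \emph{filter} is a set $F$ such that $1\in F$, and $a\land b\in F$ iff $a,b\in F$. It may be the whole lattice. We use two \emph{sorts}, $1$ and $\du$. For a lattice $\LL$, let $\LL^1$ be $\LL$ and $\LL^\du$ its order dual, and write $\leq_s$ for the order of $\LL^s$. The \emph{ideals} of $\LL$ are the filters of $\LL^\du$.

A \emph{polarity} $P=(X,Y,R)$ consists of two sets and a relation $R\sub X\times Y$. Its set $Z$ of \emph{points} is the disjoint union of $X$, whose members have sort $1$, and $Y$, whose members have sort $\du$. For $A\sub Z$, let $A_s$ be the set of points of $A$ of sort $s$, and put
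$$
[\rho]A=\{y\in Y: xRy\text{ for all }x\in A_1\},\qquad
[\lam]A=\{x\in X: xRy\text{ for all }y\in A_\du\}.
$$
Sets of these forms are the \emph{stable} subsets of $Z_\du$ and $Z_1$ respectively. Equivalently, they are the intersections of polars, where the \emph{polar} of a point is the set of points that $R$ relates to it.

A \emph{concept} is a set $c\sub Z$ with $c_\du=[\rho]c$ and $c_1=[\lam]c$. Since $[\rho]$ and $[\lam]$ form a Galois connection, each stable subset of $Z_s$ is $c_s$ for exactly one concept $c$, and concepts have $c_1\sub d_1$ iff $d_\du\sub c_\du$ \cite[Section 32]{birk40}. Let $P^+$ be the complete lattice of concepts, ordered by $c_1\sub d_1$. Then for both sorts $s$,
\begin{equation}\label{parts}
c\mapsto c_s\text{ is an isomorphism from $(P^+)^s$ onto the lattice of stable subsets of $Z_s$,}
\end{equation}
and meets in the latter lattice are intersections. The case $s=1$ identifies $P^+$ with the \emph{stable set lattice} of \cite{gold19}.

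For points of the same sort, $z\ple z'$ means that the polar of $z$ is included in that of $z'$. This says that every polar containing $z$ contains $z'$, so
\begin{equation}\label{order}
z\ple z'\quad\text{iff}\quad\text{every concept containing $z$ contains $z'$.}
\end{equation}

\section{Operators and relations}

Fix a set $\Om$ of function symbols. Each symbol $q$ has a \emph{type} $(s_1,\dots,s_k;s)$, a list of sorts in which $k\geq0$ is the arity of $q$. Whenever $q$ is under discussion, these letters refer to its type. An \emph{$\Om$-lattice} is a lattice $\LL$ with an operation for each symbol. It is a \emph{normal lattice with operators}, or NLO, if each operation, viewed as a map
$$
q\colon\LL^{s_1}\times\cdots\times\LL^{s_k}\to\LL^s,
$$
sends finite joins in each coordinate, including the empty join, to meets. Such a map is antitone. The types considered in \cite{gold19} are $(1,\dots,1;\du)$, which gives normal operators, and $(\du,\dots,\du;1)$, which gives normal dual operators.

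An \emph{$\Om$-polarity} is a polarity with a relation
$$
R_q\sub Z_{s_1}\times\cdots\times Z_{s_k}\times Z_s
$$
for each $q\in\Om$, all of whose sections are stable. Here a \emph{section} is the set of values in one coordinate that satisfy the relation when the other coordinates are held fixed. For the two types just mentioned, $R_q$ is the relation $S$ or $T$ of \cite{gold19}, except that we write the $X$-coordinate of $T$ last.

We adjoin a symbol $\rho$ of type $(1;\du)$ and a symbol $\lam$ of type $(\du;1)$. Both denote the \emph{identity} operation in every $\Om$-lattice, and we put $R_\rho=R$ and $R_\lam=R\inv$. These operations and relations automatically meet the above requirements. \emph{From now on $q$ ranges over $\Om\cup\{\rho,\lam\}$.}

A tuple $\vec z=(z_1,\dots,z_k)$ of points is understood to have $z_i$ of sort $s_i$. Maps, orderings and membership are applied to tuples coordinatewise. For subsets $A_1,\dots,A_k$ of $Z$, extend the earlier notation by putting
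$$
[q]\vec A=\{w\in Z_s:\vec z\,R_q\,w\text{ for all }\vec z\in\vec A\}.
$$
This is an intersection of sections, so it is stable. By \eqref{parts} we can therefore define $q$ on $P^+$ by
\begin{equation}\label{ops}
q(\vec c)_s=[q]\vec c.
\end{equation}
This yields the identity for $\rho$ and $\lam$, and the operations $f_S$ and $g_T$ of \cite{gold19} for $S$ and $T$.

\begin{lemma}\label{nlo}
If $P$ is an $\Om$-polarity, then $P^+$ is an NLO.
\end{lemma}
\begin{proof}
Fix $w\in Z_s$ and all arguments of $q(\vec c)$ except $c_i$. By \eqref{ops}, $w\in q(\vec c)$ iff $(c_i)_{s_i}$ is included in a certain intersection of sections of $R_q$. That intersection is $d_{s_i}$ for some concept $d$, so $w\in q(\vec c)$ iff $c_i\leq_{s_i}d$. A join lies below $d$ iff all its terms do. Hence $c_i\mapsto q(\vec c)_s$ sends joins of $(P^+)^{s_i}$ to intersections.
\end{proof}

For a map $h$ from an $\Om$-lattice $\LL$ to subsets of $Z$, write $h\tr(z)=\{a\in\LL:z\in h(a)\}$.

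\begin{lemma}\label{criterion}
The map $h$ is a homomorphism $\LL\to P^+$ if, and only if,
\begin{enumerate}
\item[\rm(H1)] $h\tr(z)$ is a filter of\/ $\LL^s$ whenever $z$ has sort $s$; and
\item[\rm(H2)] $h(q(\vec a))_s=[q]h(\vec a)$ for all $q$ and $\vec a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\rho$ and $\lam$, (H2) says that every $h(a)$ is a concept. Given this, its other instances say by \eqref{ops} that $h$ preserves the operations named in $\Om$. For sort $s$, (H1) says that $a\mapsto h(a)_s$ sends finite meets of $\LL^s$ to intersections. By \eqref{parts}, the two sorts together say that $h$ preserves finite meets and finite joins.
\end{proof}

\section{Bounded morphisms and direct sums}

Let $P$ and $P'$ be $\Om$-polarities, with primes marking the components of $P'$.

\begin{definition}
A \emph{bounded morphism} $\ph\colon P\to P'$ is a map $Z\to Z'$ that preserves sorts and $\ple$, and satisfies the following for every $q$ and all points of the appropriate sorts.
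\begin{enumerate}
\item[(1$_q$)] If $\ph(\vec z)\,R'_q\,\ph(w)$, then $\vec z\,R_q\,w$.
\item[(2$_q$)] If $\vec z\,R_q\,w$ for all $\vec z$ with $\vec u\ple'\ph(\vec z)$, then $\vec u\,R'_q\,\ph(w)$.
\end{enumerate}
It is called \emph{surjective} if $\ph[X]=X'$. We say that $P$ is an \emph{inner substructure} of $P'$ if $X\sub X'$, $Y\sub Y'$, each $R_q$ is the restriction of $R'_q$, and the inclusion is a bounded morphism.
\end{definition}

This is \cite[Definition 8]{gold19}, with the two maps used there combined into one. The conditions named (1$_R$)--(3$_R$) there are the cases $q=\rho,\lam$.

\begin{lemma}\label{preimage}
Suppose that $\ph\colon Z\to Z'$ preserves sorts and satisfies {\rm(1$_q$)} and {\rm(2$_q$)} for all $q$. Then $\ph$ is a bounded morphism and $c\mapsto\ph\inv c$ is a homomorphism $(P')^+\to P^+$. This homomorphism is injective if $\ph$ is surjective, and is surjective if $\ph$ is the inclusion of an inner substructure.
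\end{lemma}
\begin{proof}
We apply Lemma \ref{criterion}. For $z$ of sort $s$, the set $\{c:\ph(z)\in c\}$ is a filter of $((P')^+)^s$ by \eqref{parts}, giving (H1). Condition (H2) asks that
$$
\ph(w)\in[q]'\vec c\quad\text{iff}\quad w\in[q]\ph\inv\vec c.
$$
From left to right this follows from (1$_q$). Conversely, assume the right side and let $\vec u\in\vec c$. By \eqref{order}, any $\vec z$ with $\vec u\ple'\ph(\vec z)$ lies in $\ph\inv\vec c$, so has $\vec z\,R_q\,w$. Hence $\vec u\,R'_q\,\ph(w)$ by (2$_q$), as required. Thus $\ph\inv$ is a homomorphism. In particular it takes concepts to concepts, so $\ph$ preserves $\ple$ by \eqref{order}.

If $\ph[X]=X'$, then $c_1=\ph[(\ph\inv c)_1]$, so $\ph\inv c$ determines $c$. If $P$ is an inner substructure and $d\in P^+$, take the concept $c$ of $P'$ with $c_\du=[\rho]'d$. As $R$ is the restriction of $R'$, we get $(c\cap Z)_\du=[\rho]d=d_\du$. So the concepts $c\cap Z$ and $d$ are equal.
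\end{proof}

\begin{remark}[\bf Injective morphisms]
The last step uses the fact that $R$ is a restriction of $R'$. Injectivity of $\ph$, which is the hypothesis stated in \cite[Theorem 13]{gold19}, would not be enough. With $\Om$ empty and $X=Y=\{0,1\}$, the identity is a bounded morphism from $(X,Y,\ne)$ to $(X,Y,\emptyset)$, but the first polarity has four concepts and the second has two. The definability theorems need only the case proved above.
\qed
\end{remark}

The \emph{direct sum} $\sum_JP_j$ of a possibly empty family of $\Om$-polarities has as its points the disjoint union of their point sets $Z^j$. In the sum, $\vec z\,R_q\,w$ \emph{fails} exactly when all these points lie in a single summand and it fails there. For bare polarities the construction is Wille's (see \cite{gw99}).

\begin{lemma}\label{sum}
$\sum_JP_j$ is an $\Om$-polarity, and $(\sum_JP_j)^+\cong\prod_JP_j^+$.
\end{lemma}
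\begin{proof}
Call $A\cap Z^j$ the \emph{trace} of $A$ on $P_j$. By the definition of the sum, the trace of $[q]\vec A$ is obtained by applying $[q]$ in $P_j$ to the traces of the $A_i$. Taking $q=\rho,\lam$ shows that a set is a concept iff all its traces are. Hence a set of points of one sort is stable iff all its traces are.

The trace on $P_j$ of a section of $R_q$ is a section in $P_j$ if all the fixed coordinates lie in $Z^j$, and is a whole sort of $P_j$ otherwise. So all sections are stable. Finally, $c\mapsto(c\cap Z^j)_{j\in J}$ is an order isomorphism onto the product, and it preserves each $q$ because traces commute with $[q]$.
\end{proof}

\section{Canonical structures}\label{seccan}

Let $\LL$ be an NLO. Its \emph{canonical structure} $\LL_+$ has the filters of $\LL^s$ as its points of sort $s$, with
$$
\vec F\,R_q\,G\quad\text{iff}\quad q(\vec a)\in G\text{ for some }\vec a\in\vec F.
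$$
For $\rho$ and $\lam$ this relates a filter and an ideal of $\LL$ when they intersect. The \emph{canonical extension} of an $\Om$-polarity $P$ is $(P^+)_+$.

If $B_i$ is a non-empty subset of $\LL^{s_i}$ closed under binary meets, then its upward closure $\up B_i$ in $\LL^{s_i}$ is a filter. As $q$ is antitone and $G$ is upward closed in $\LL^s$,
\begin{equation}\label{base}
(\up\vec B)\,R_q\,G\quad\text{iff}\quad q(\vec b)\in G\text{ for some }\vec b\in\vec B.
\end{equation}
For $a\in\LL$, let $e(a)$ be the set of all points of $\LL_+$, of either sort, that contain $a$.

\begin{lemma}\label{canonical}
$\LL_+$ is an $\Om$-polarity, $e$ is an embedding $\LL\to(\LL_+)^+$, and $\ple$ is set inclusion on each sort of\/ $\LL_+$.
\end{lemma}
\begin{proof}
Take a section of the relation $\vec F\,R_q\,G$ whose free coordinate has sort $r$. It consists of the filters of $\LL^r$ that intersect $K$, where
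\begin{align*}
K&=\{b: b\leq_s q(\vec a)\text{ for some }\vec a\in\vec F\}&&\text{if $G$ is free,}\\
K&=\{a_i: q(\vec a)\in G\text{ for some choice of }a_j\in F_j\ (j\ne i)\}&&\text{if $F_i$ is free.}
\end{align*}
Each choice of elements $a_j$ from the fixed filters $F_j$ contributes an ideal of $\LL^r$ to $K$. In the first case this is a principal ideal. In the second it is an ideal because $q$ sends finite joins to meets and $G$ is a filter. These ideals grow as the $a_j$ decrease in $\LL^{s_j}$, so they form a directed family, and their union $K$ is an ideal of $\LL^r$. Thus $K$ is a point of $\LL_+$, and the section is its polar, which is stable.

Since $e\tr(F)=F$, the map $e$ satisfies (H1). If $q(\vec a)\in G$, then $\vec F\,R_q\,G$ for all $\vec F\in e(\vec a)$ by definition. The converse follows from \eqref{base} with $B_i=\{a_i\}$. This is (H2), so $e$ is a homomorphism. It is injective because $\up\{a\}$ is the smallest filter in $e(a)_1$.

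Finally, $F\sub F'$ implies $F\ple F'$ by the definition of $R$. The converse is given by \eqref{order} applied to the concepts $e(a)$.
\end{proof}

\section{Saturated homomorphisms}\label{secsat}

We can now describe all the bounded morphisms into a canonical structure.

\begin{definition}\label{defsat}
Let $\LL$ be an NLO. A homomorphism $h\colon\LL\to P^+$ is \emph{saturated} if the following holds for every $q$, every $w\in Z_s$ and all filters $F_i$ of $\LL^{s_i}$. If each of the conditions
\begin{equation}\label{conditions}
\vec z\in h(\vec a)\ \text{ and not }\ \vec z\,R_q\,w\qquad(\vec a\in\vec F)
\end{equation}
is satisfied by some $\vec z$, then a single $\vec z$ satisfies them all.
\end{definition}

\begin{theorem}\label{transpose}
The transpose $h\tr$ of a homomorphism $h\colon\LL\to P^+$ is a bounded morphism $P\to\LL_+$ if, and only if, $h$ is saturated.
\end{theorem}
\begin{proof}
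By (H1), $h\tr$ is a sort-preserving map into $\LL_+$. By (H2),
\begin{equation}\label{truth}
q(\vec a)\in h\tr(w)\quad\text{iff}\quad\vec z\,R_q\,w\text{ for all }\vec z\in h(\vec a).
\end{equation}
If $h\tr(\vec z)\,R_q\,h\tr(w)$, then the left side holds for some $\vec a\in h\tr(\vec z)$. For this $\vec a$ we have $\vec z\in h(\vec a)$, and so $\vec z\,R_q\,w$. Thus (1$_q$) always holds.

By \eqref{truth}, the hypothesis in Definition \ref{defsat} says that $\vec F\,R_q\,h\tr(w)$ fails. The conclusion says that $\vec z\,R_q\,w$ fails for some $\vec z$ with $\vec F\sub h\tr(\vec z)$. As $\ple$ is inclusion in $\LL_+$, this implication is the contrapositive of (2$_q$). Lemma \ref{preimage} completes the proof.
\end{proof}

Every bounded morphism $\ph\colon P\to\LL_+$ arises in this way, as the transpose of $a\mapsto\ph\inv e(a)$. We need two instances. In the first, the points demanded by saturation are generated filters.

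\begin{corollary}\label{dual}
Let $\theta\colon\LL\to\M$ be a homomorphism of NLOs. Then $\theta_+(G)=\theta\inv G$ defines a bounded morphism $\M_+\to\LL_+$.
\begin{enumerate}[\rm(1)]
\item If $\theta$ is injective, then $\theta_+$ is surjective.
\item If $\theta$ is surjective, then there is a surjective bounded morphism from an inner substructure of\/ $\LL_+$ to $\M_+$.
\end{enumerate}
\end{corollary}
\begin{proof}
The map $\theta_+$ is the transpose of $h=e\circ\theta\colon\LL\to(\M_+)^+$. Suppose each of the conditions \eqref{conditions} is satisfiable, with $w=G$. By \eqref{truth}, $q(\theta(\vec a))=\theta(q(\vec a))\notin G$ for all $\vec a\in\vec F$. By \eqref{base}, the points $z_i=\up\theta[F_i]$ then satisfy all the conditions. So $h$ is saturated and $\theta_+$ is a bounded morphism.

(1): An injective $\theta$ is an order embedding, so each point $F$ of $\LL_+$ equals $\theta\inv(\up\theta[F])$.

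(2): Now $\theta[\theta\inv E]=E$ for every point $E$ of $\M_+$. Hence $\theta_+$ is injective, and
$$
\theta_+(\vec E)\,R_q\,\theta_+(G)
\quad\text{iff}\quad q(\theta(\vec a))\in G\text{ for some }\vec a\in\theta\inv\vec E
\quad\text{iff}\quad\vec E\,R_q\,G.
$$
So the substructure $Q$ of $\LL_+$ induced on the image of $\theta_+$ is just $\M_+$ with its points renamed, and is therefore an $\Om$-polarity. Under this renaming the inclusion $Q\to\LL_+$ becomes $\theta_+$, and the inverse map $Q\to\M_+$ becomes the identity. Both are thus bounded morphisms.
\end{proof}

\section{Maximal covering morphisms}\label{secmax}

A bounded morphism $\ph\colon P\to\LL_+$ is \emph{maximal covering} if, for every ideal $D$ of $\LL$, the set $\ph[X]$ contains each filter that is maximal among the filters disjoint from $D$. Every surjective bounded morphism into $\LL_+$ has this property.

\begin{lemma}\label{covering}
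If $\ph\colon P\to\LL_+$ is maximal covering, then $\ph\inv\colon(\LL_+)^+\to P^+$ is injective.
\end{lemma}
\begin{proof}
Let $c,d$ be distinct concepts, say with $F\in c_1\setminus d_1$. Since $d_1=[\lam]d$, some ideal $D\in d_\du$ is disjoint from $F$. Use Zorn's lemma to enlarge $F$ to a filter $F'$ that is maximal among those disjoint from $D$. Then $F'\in c$ by \eqref{order}, while $F'\notin d$ as it misses $D$. Any $x$ with $\ph(x)=F'$ lies in $\ph\inv c\setminus\ph\inv d$.
\end{proof}

The second instance of Theorem \ref{transpose} uses the following standard fact \cite[Theorems 6.1.4 and 6.1.8]{ck73}. Every first-order structure, in a language of any size, has an \emph{$\omega$-saturated} ultrapower. In such a structure, a set of formulas involving finitely many free variables and finitely many parameters is satisfiable whenever its finite subsets are. We view an $\Om$-polarity as a first-order structure on $Z$, with predicates for the two sorts and the relations $R_q$.

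\begin{theorem}\label{ultra}
If an NLO $\LL$ embeds into $P^+$, then there is a maximal covering morphism from some ultrapower of $P$ to $\LL_+$.
\end{theorem}
\begin{proof}
Let $g$ be the embedding. Expand $P$ by a unary predicate for each set $g(a)$, and take an $\omega$-saturated ultrapower of the expansion. This consists of an ultrapower $P^U$ of $P$ and sets $h(a)$ interpreting the new predicates.

Stability of the sections of $R_q$ is a first-order property. So is each instance of (H2), and so is the distinctness of $g(a)$ and $g(b)$ for given $a\ne b$. Condition (H1) for $g$ is expressed by the sentences
$$
(\forall z\in Z_s)\ z\in g(1),\qquad
(\forall z\in Z_s)\ \big(z\in g(a\land b)\leftrightarrow(z\in g(a)\ \&\ z\in g(b))\big),
$$
with $1$ and $\land$ taken in $\LL^s$. By \L o\'s's theorem all these sentences pass to the ultrapower. Thus $P^U$ is an $\Om$-polarity, and $h\colon\LL\to(P^U)^+$ is an embedding by Lemma \ref{criterion}.

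The conditions \eqref{conditions} are formulas with the single parameter $w$. Since each $F_i$ is closed under meets in $\LL^{s_i}$, any finitely many of them follow from a single condition of the same family. So $\omega$-saturation makes $h$ saturated, and $h\tr\colon P^U\to\LL_+$ is a bounded morphism.

Now let $F$ be maximal among the filters disjoint from an ideal $D$, and consider the conditions
$$
x\in h(a)_1\setminus h(b)_1\qquad(a\in F,\ b\in D).
$$
Each is satisfiable, because $a\nleq b$ and $h$ is an embedding. Any finitely many follow from a single one, obtained by taking the meet of the $a$'s and the join of the $b$'s. So some $x$ satisfies them all. The filter $h\tr(x)$ includes $F$ and is disjoint from $D$, hence equals $F$.
\end{proof}

\section{The Goldblatt-Thomason theorems}

A \emph{variety} is a class of $\Om$-lattices defined by equations. By Birkhoff's theorem, the smallest variety including a given class consists of the homomorphic images of subalgebras of direct products of its members \cite[II.9.5 and II.11.9]{bs81}. For a variety $\V$, let $\cS_\V$ be the class of $\Om$-polarities $P$ with $P^+\in\V$.

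A class $\cS$ \emph{reflects canonical extensions} if $(P^+)_+\in\cS$ implies $P\in\cS$. Closure of $\cS$ under \emph{images of surjective morphisms}, or under \emph{codomains of maximal covering morphisms}, means that $\cS$ contains the codomain of any bounded morphism of that kind whose domain it contains.

\begin{theorem}[Goldblatt]\label{GT}
For a class $\cS$ of\/ $\Om$-polarities, consider these statements.
\begin{enumerate}[\rm(1)]
\item There is a variety $\V$ with $\cS=\cS_\V$.
\item $\cS$ is closed under direct sums, inner substructures and codomains of maximal covering morphisms, and it reflects canonical extensions.
\item $\cS$ is closed under direct sums, inner substructures and images of surjective morphisms, and it reflects canonical extensions.
\end{enumerate}
Statement {\rm(1)} always implies {\rm(2)} and {\rm(3)}. If $\cS$ is closed under canonical extensions, then all three are equivalent. If $\cS$ is closed under ultrapowers, then {\rm(1)} and {\rm(2)} are equivalent.
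\end{theorem}
\begin{proof}
Up to isomorphism, passing from $P$ to $P^+$ turns direct sums into products (Lemma \ref{sum}) and inner substructures into homomorphic images (Lemma \ref{preimage}). It turns codomains of surjective or maximal covering morphisms into subalgebras (Lemmas \ref{preimage} and \ref{covering}). Also $P^+$ embeds into $((P^+)_+)^+$ (Lemma \ref{canonical}). So (1) implies (2) and (3).

For the converses, assume either that $\cS$ is closed under canonical extensions and satisfies (2) or (3), or that it is closed under ultrapowers and satisfies (2). In each case $\cS$ contains every canonical structure that is the image of a member under a surjective morphism, since such a morphism is also maximal covering.

Let $\V$ be the variety generated by $\{Q^+:Q\in\cS\}$, so that $\cS\sub\cS_\V$, and take $P\in\cS_\V$. By Birkhoff's theorem, Lemma \ref{sum} and closure under direct sums, there are a structure $Q\in\cS$, a subalgebra $\LL$ of $Q^+$, and a surjective homomorphism $\LL\to P^+$. These algebras are NLOs by Lemma \ref{nlo}.

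If $\cS$ is closed under canonical extensions, apply Corollary \ref{dual}(1) to obtain a surjective morphism $(Q^+)_+\to\LL_+$. In the other case, apply Theorem \ref{ultra} to obtain a maximal covering morphism $Q^U\to\LL_+$. Either way, $\LL_+\in\cS$. By Corollary \ref{dual}(2), $(P^+)_+$ is the image of an inner substructure of $\LL_+$ under a surjective morphism, so $(P^+)_+\in\cS$. Reflection gives $P\in\cS$. Hence $\cS=\cS_\V$.
\end{proof}

Statement (3) cannot be added to the ultrapower case, as the example ending \cite[Section 12]{gold19} shows.

\section{Further remarks}

No step above restricted the number of symbols in $\Om$ or their types. Operations of type $(s_1,\dots,s_k;\du)$ with arbitrary $s_i$ are the normal \emph{quasioperators}, and those of type $(s_1,\dots,s_k;1)$ are their duals. Examples are De Morgan negations and the residuals of a normal binary operator. For quasioperators, our \eqref{ops}, (1$_q$) and (2$_q$) are the definitions proposed in \cite[Section 13]{gold19}, where their development is left to the reader. Theorem \ref{GT} therefore covers that extension too.

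The proof of Theorem \ref{GT} also uses the additional closure hypothesis for just one structure $Q$ at a time. So (1) and (2) remain equivalent under the weaker assumption that for each $Q\in\cS$, either the canonical extension of $Q$ or every ultrapower of $Q$ belongs to $\cS$.

\end{document}
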